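\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{pgf}[thm]{}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\bs}[1]{\underline{#1}}
\newcommand{\notto}{\nrightarrow}
\DeclareMathOperator{\Inc}{Inc}

\title{Finite Homomorphism Dualities\\ without Constructing Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{Motivation and overview}

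This paper is about classes of finite relational structures that can be
described in two ways: by finitely many structures that must not map into
their members, and by finitely many structures into which their members map.
Such a pair of descriptions is a finite homomorphism duality. Foniok,
Nešetřil and Tardif~\cite{FNT} determined all of them, and their theorem is
the principal result of Foniok's thesis~\cite{Fon}. The forbidden structures
are forests, every finite set of forests has a dual set, and this set is given
by the transversal construction.

Our main result is a short proof of this characterisation
(Theorem~\ref{thm:main}). It rests on two lemmas. The first disposes of
cycles by the pigeonhole principle. The second says that a structure which
omits some forests still omits them after its similar vertices are glued
together. What remains is a comparison of downsets. The proof needs no gaps,
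no exponential structures, no structures of large girth and no previous
theory of duality pairs, and it never designs a dual structure. Only the basic
properties of cores are taken for granted.

Section~\ref{sec:mac}, on which the main proof does not depend, treats the
other topic of~\cite{Fon}. We reprove both of its theorems on finite maximal
antichains (Theorems~\ref{thm:split} and~\ref{thm:mac}). We also show that the
second one fails for three relations (Example~\ref{exa:three}), which answers
a question left open there.

\subsection*{Relational structures and homomorphisms}

\begin{dfn}
Fix a \emph{type} $\Delta=(\delta_i:i\in I)$, a finite sequence of positive
integers. A \emph{structure}~$A$ consists of a finite non-empty set~$\bs A$ of
\emph{vertices} and of relations $R_i(A)\subseteq\bs A^{\delta_i}$. The tuples
in~$R_i(A)$ are the \emph{edges} of \emph{kind}~$i$; edges of different kinds
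count as different. A \emph{homomorphism} $f:A\to B$ is a mapping of vertices
that takes each edge to an edge of the same kind. We write $A\to B$ if one
exists, and $A<B$ if $A\to B$ but $B\notto A$.
\end{dfn}

\begin{pgf}
A \emph{core} is a structure all of whose endomorphisms are automorphisms.
Each structure is homomorphically equivalent to a core, which is unique up to
isomorphism (see~\cite{HN}). We do not distinguish isomorphic structures, so
$\to$ is a partial order on cores. Its least element is the
structure~$\bot$ with one vertex and no edges. The \emph{sum} of structures is
their disjoint union. A structure maps to a \emph{product} exactly if it maps
to every factor.
\end{pgf}

\begin{dfn}
Let $\approx$ be an equivalence relation on~$\bs A$. The vertices of the
\emph{factor structure} $A/{\approx}$ are the equivalence classes, and its
edges are the images of the edges of~$A$. Thus $A\to A/{\approx}$.
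\end{dfn}

\subsection*{Trees and forests}

\begin{dfn}
The \emph{incidence graph} $\Inc(A)$ is the bipartite multigraph whose
\emph{nodes} are the vertices and the edges of~$A$. For each edge
$e=(x_1,\dots,x_r)$ and each position~$j$ it has a \emph{link} $(e,j)$ joining
$e$ to~$x_j$. The structure~$A$ is \emph{connected}, a \emph{tree} or a
\emph{forest} if $\Inc(A)$ is so; two parallel links form a cycle. A
\emph{subtree} of~$A$ is a tree made of some vertices and some edges of~$A$.
\end{dfn}

A structure maps to~$X$ if and only if all its components do. A connected
structure that maps to a sum maps to one of the summands. The components of a
core are cores.

\section{Finite dualities}
\label{sec:dual}

Dualities with one structure on each side were characterised by
Komárek~\cite{Kom} for digraphs and by Nešetřil and Tardif~\cite{NT00} in
general. The proofs in~\cite{FNT,Fon} reduce arbitrary finite dualities to this
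case by means of gaps in the homomorphism order, and so does the
lattice-theoretic proof in~\cite{FNPT}.

The shortest route that we know of in the literature combines three pieces.
The first is a direct argument against cycles, given for digraphs by Erdős,
Tardif and Tardos~\cite{ETT} and extended to structures in~\cite{EPTT}. The
second is an explicit dual of a tree, such as those of Nešetřil and
Tardif~\cite{NT05} or of Dalmau, Krokhin and Opršal~\cite{DKO}. The third is
the passage from trees to forests. Most of the work lies in the second piece.
One has to devise the vertices and edges of the dual, prove that the tree does
not map to it, and prove that every structure omitting the tree does. We
factor the given structure instead. Then there is nothing to devise, the
homomorphism comes for free, and a single induction is left.

The ingredients have precedents. The structure in Lemma~\ref{lem:layers} is
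Komárek's, as presented in~\cite[Section~2.1]{Fon}. We apply it in the manner
of~\cite{ETT}, and only shorten the verification. Rooted subtrees are recorded
at vertices in~\cite{DKO,EPTT,HubN}; Hubička and Nešetřil~\cite{HubN} obtain
duals by identifying vertices of an infinite generic structure, and the
induction closest to ours is~\cite[Lemma~4.2]{EPTT}. Factoring by finitely many
properties is known in modal logic as filtration~\cite{BRV}. Transversals come
from~\cite{FNT}.

\begin{dfn}
A structure~$X$ is \emph{$\F$-free} if no member of the set~$\F$ maps to~$X$.
Let $\F$ and $\D$ be finite antichains of cores. The pair $(\F,\D)$ is a
\emph{finite duality} if the $\F$-free structures are exactly those that map to
some member of~$\D$.
\end{dfn}

\subsection*{Two lemmas}

First we show that small targets cannot tell a core with a cycle from a certain
structure strictly below it.

\begin{lemma}[Layers]
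\label{lem:layers}
Let $F$ be a core that is not a forest, and let $n\ge1$. There is a structure
$L<F$ such that $L\to D$ implies $F\to D$ whenever $|\bs D|\le n$.
\end{lemma}

\begin{proof}
Choose a link $(e,j)$ on a cycle of $\Inc(F)$, where $e=(x_1,\dots,x_r)$. The
vertex set of~$L$ is the union of the $n+1$ \emph{layers} $\bs F\times\{p\}$,
$0\le p\le n$. Each edge other than~$e$ is copied into each layer. The
edge~$e$ has one copy for each ordered pair $p\ne q$, whose $j$th entry is
$(x_j,q)$ and whose $l$th entry is $(x_l,p)$ for $l\ne j$. The projection
$\pi:L\to F$ is a homomorphism.

Let $f:L\to D$ with $|\bs D|\le n$. Then $f(x_j,p)=f(x_j,q)$ for some $p\ne q$,
and so $x\mapsto f(x,p)$ is a homomorphism from~$F$ to~$D$.

Suppose that $s:F\to L$. As $\pi s$ is an automorphism, we may replace $s$ by
$s(\pi s)^{-1}$ and assume that $\pi s$ is the identity. So $s$ selects one
copy of every vertex and of every edge. Label each node of $\Inc(F)$ by the
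layer of its selected copy, counting the $(p,q)$-copy of~$e$ in layer~$p$. Then
$(e,j)$ is the only link whose ends have different labels. This is impossible
for a link on a cycle.
\end{proof}

Next we show that forests can be omitted within bounded size.

\begin{lemma}[Factorisation]
\label{lem:factor}
For every finite set~$\F$ of forests there is a number~$n$ such that each
$\F$-free structure maps to an $\F$-free structure with at most $n$ vertices.
\end{lemma}

\begin{proof}
Let $\T$ be the set of pairs $(T,t)$, where $T$ is a subtree of a member
of~$\F$ and $t$ is a vertex of~$T$. Given a structure~$X$, say that $(T,t)$
\emph{fits} at a vertex~$x$ if some homomorphism $T\to X$ sends $t$ to~$x$. Put
$x\approx y$ if the same members of~$\T$ fit at~$x$ and at~$y$. There are at
most $n:=2^{|\T|}$ classes. We claim:
\begin{quote}
\emph{If $(T,t)\in\T$ and $h:T\to X/{\approx}$, then $(T,t)$ fits at every
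vertex of the class $h(t)$.}
\end{quote}
We use induction on the number of edges of~$T$; with no edges the claim is
trivial. Otherwise $t$ lies in an edge $e=(t_1,\dots,t_r)$. Deleting~$e$ splits
$T$ into disjoint subtrees $T_1,\dots,T_r$ with $t_j$ in~$T_j$. The edge $h(e)$
is the image of an edge $(x_1,\dots,x_r)$ of~$X$, so $x_j\in h(t_j)$. By
induction there are homomorphisms $T_j\to X$ sending $t_j$ to~$x_j$. Their
union is a homomorphism $T\to X$ that sends $t$ into the class $h(t)$. Hence
$(T,t)$ fits at one vertex of this class, and therefore at all of them.

By the claim, applied to components, a member of~$\F$ that maps to
$X/{\approx}$ also maps to~$X$. So if $X$ is $\F$-free, then so is
$X/{\approx}$.
\end{proof}

\subsection*{Transversal construction}

It remains to name the maximal $\F$-free structures.

\begin{cor}
\label{cor:trees}
Let $\M$ be a finite set of trees different from~$\bot$. There is a unique core
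$D(\M)$ such that a structure is $\M$-free if and only if it maps to $D(\M)$.
It is the core of $\prod_{C\in\M}D(\{C\})$.
\end{cor}

\begin{proof}
Take $n$ from Lemma~\ref{lem:factor} and form the sum of all $\M$-free
structures with at most $n$ vertices; $\bot$ is one of them. Every $\M$-free
structure maps to this sum, and the sum is $\M$-free because trees are
connected. Let $D(\M)$ be its core. The other assertions hold because a core is
determined by the structures that map to it.
\end{proof}

\begin{dfn}
Let $\F$ be a finite set of core forests and let $\F_c$ be the set of their
components. A \emph{quasitransversal} is an antichain $\M\subseteq\F_c$ such
that every member of~$\F$ admits a homomorphism from a member of~$\M$. We write
$\M\preceq\M'$ if every member of~$\M'$ admits a homomorphism from a member
of~$\M$. This is a partial order, since an antichain is determined by the upset
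it generates. The maximal quasitransversals are the \emph{transversals}, and
\[
\D(\F):=\{D(\M):\text{$\M$ is a transversal}\}.
\]
A core with the component~$\bot$ is $\bot$ itself, so this makes sense unless
$\bot\in\F$. In that case no structure is $\F$-free and we put
$\D(\F):=\emptyset$.
\end{dfn}

\begin{lemma}
\label{lem:trans}
For every finite set~$\F$ of core forests, $\D(\F)$ is an antichain, and a
structure is $\F$-free if and only if it maps to a member of $\D(\F)$.
\end{lemma}

\begin{proof}
We may assume that $\bot\notin\F$. If $\M$ is a quasitransversal, then every
$\M$-free structure is $\F$-free. Conversely, let $X$ be $\F$-free. Each member
of~$\F$ has a component that does not map to~$X$. So the minimal members of
$\{C\in\F_c:C\notto X\}$ form a quasitransversal~$\M$, and $X$ is $\M$-free.
Thus $X$ is $\F$-free if and only if $X\to D(\M)$ for some
quasitransversal~$\M$.

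The relation $\M\preceq\M'$ says that the upset generated by~$\M$ contains the
upset generated by~$\M'$. On passing to complements, it says that
$D(\M)\to D(\M')$. Hence $\D(\F)$ consists of the maximal ones among the
finitely many cores $D(\M)$.
\end{proof}

\subsection*{Characterisation}

\begin{thm}[Characterisation of finite dualities \cite{FNT,Fon}]
\label{thm:main}
In every finite duality $(\F,\D)$ the members of~$\F$ are forests and
$\D=\D(\F)$; in particular, $\F$ determines~$\D$. Conversely, $(\F,\D(\F))$ is
a finite duality for every finite antichain~$\F$ of core forests.
\end{thm}

\begin{proof}
The converse is Lemma~\ref{lem:trans}. Let $(\F,\D)$ be a finite duality and
suppose that $F\in\F$ is not a forest. Take $L$ from Lemma~\ref{lem:layers},
with $n$ bounding the sizes of the members of~$\D$. As $L<F$ and $\F$ is an
antichain, $L$ is $\F$-free. So $L\to D$ for some $D\in\D$, whence $F\to D$.
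But then $F$ is $\F$-free, which is absurd.

Thus $\F$ consists of forests. By Lemma~\ref{lem:trans}, the antichains $\D$
and $\D(\F)$ generate the same downset. Each of them is the set of its maximal
elements, so they are equal.
\end{proof}

\begin{pgf}
The argument also bounds the size of duals. In Lemma~\ref{lem:factor}, fix a
root in each component and fix the edge~$e$ at each step of the induction. Only
the pairs $(T,t)$ that are then met need to be put in~$\T$. Those without edges
fit everywhere, and there is one other pair for each deleted edge. So if the
forests in~$\F$ have $m$ edges in total, we can take $n=2^m$. A member of
$\D(\F)$ is a maximal $\F$-free core, so it is equivalent to its factor
structure and has at most $2^m$ vertices.
\end{pgf}

\section{Finite maximal antichains}
\label{sec:mac}

A maximal antichain of cores \emph{splits} if it has a partition $(\F,\D)$ such
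that every structure lies above a member of~$\F$ or below a member of~$\D$. It
is shown in~\cite[Section~3.4]{Fon}, see also~\cite{FN}, that finite maximal
antichains split except near the bottom of the order, and that for at most two
relations they all come from finite dualities. The proofs use structures of
large girth and chromatic number, height labellings, forbidden paths and gaps.
We keep their outline and their zigzags, and replace these tools by layers and
by folding in the sense of Stallings~\cite{Sta}. As in~\cite{Fon}, we assume in
this section that all arities are at least two.

\subsection*{Splitting finite antichains}

\begin{pgf}
\label{pgf:part}
Let $\Q$ be a finite maximal antichain. Call a structure \emph{high} if it maps
to no member of~$\Q$; equivalently, if it lies strictly above some member. Fix
an inclusion-minimal set $\F\subseteq\Q$ such that no high structure is
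$\F$-free, and let $\D:=\Q\setminus\F$. The partition used in~\cite{Fon} is of
this form, as it arises by discarding superfluous members of~$\Q$ one by one.

Call a structure \emph{exceptional} if it is $\F$-free and maps to no member
of~$\D$. Then $(\F,\D)$ is a splitting if and only if nothing is exceptional.
An exceptional structure is not high, so it lies strictly below a member
of~$\F$.
\end{pgf}

\begin{lemma}
\label{lem:balanced}
Every $F\in\F$ maps to a forest.
\end{lemma}

\begin{proof}
A \emph{witness} is a high structure that is $(\F\setminus\{F\})$-free.
Witnesses exist by the minimality of~$\F$, and $F$ maps to each of them. Choose
a witness~$X$ to which as few factor structures of~$F$ as possible map. Among
those that do, let $B$ have the fewest vertices. Then every homomorphism
$B\to X$ is injective. We show that $B$ is a forest.

Suppose that a link $(e,j)$ lies on a cycle of $\Inc(B)$. Among all
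homomorphisms $g:A\to X$ with $A$ high, choose one for which the finite set
$H(g):=\{gs \mid s:B\to A\}$ is smallest. The structure~$A$ is a witness and
maps to~$X$, so $B\to A$ by the choice of~$X$. Pick $h\in H(g)$.

Build $L$ from $k$ layers of~$A$ as in Lemma~\ref{lem:layers}, but now give the
treatment of~$e$ to all edges of~$A$ that $g$ maps to~$h(e)$. That is, each of
them has a copy for all $p\ne q$, with the $j$th entry in layer~$q$ and the
other entries in layer~$p$. Take $k>|\bs Q|^{|\bs A|}$ for all $Q\in\Q$. A
homomorphism $L\to Q$ would agree on two whole layers and so give $A\to Q$.
Hence $L$ is high.

The projection $\pi:L\to A$ satisfies $H(g\pi)\subseteq H(g)$, and equality
holds by the choice of~$g$. So $h=g\pi s$ for some $s:B\to L$. As $h$ is
injective, $e$ is the only edge of~$B$ whose image under~$s$ meets two layers.
Label the nodes of $\Inc(B)$ by layers as before. Again $(e,j)$ is the only
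link whose ends have different labels, a contradiction.
\end{proof}

Let $D^*$ denote the sum of all trees in which no two edges have the same kind.

\begin{lemma}
\label{lem:exc}
Every exceptional structure~$Y$ maps to~$D^*$.
\end{lemma}

\begin{proof}
Let $m\ge2$ exceed the number of edges of each member of~$\F$. For every two
edges $e\ne e'$ of the same kind in the same component of~$Y$, add a
\emph{zigzag} of $m$ new edges $z_1,\dots,z_m$ of that kind. In the sequence
$e,z_1,\dots,z_m,e'$, consecutive edges share alternately their first and their
second entry. Apart from one entry taken from~$e$ and one from~$e'$, the zigzag
uses new vertices, with no further coincidences. Call the resulting
structure~$W$.

If one edge is removed from each zigzag, what is left maps to~$Y$: send the
edges before the removed one to~$e$ and those after it to~$e'$. A homomorphism
from a member of~$\F$ to~$W$ misses an edge of each zigzag. Hence $W$ is
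$\F$-free, and as it contains~$Y$, it is exceptional. By~\ref{pgf:part} and
Lemma~\ref{lem:balanced}, $W$ maps to a forest. Choose such a forest~$G$ with
the fewest vertices.

Two edges of~$G$ of the same kind that agree in some position are equal.
Otherwise we could delete one of them and identify its other entries with the
corresponding entries of the second. These identifications join distinct
components, so they would produce a smaller forest to which $G$ maps.

Consequently a homomorphism $W\to G$ sends $e$, $e'$ and their whole zigzag to
a single edge. So it maps each component of~$Y$ onto a subtree in which no two
edges have the same kind.
\end{proof}

\begin{thm}[\cite{Fon}]
\label{thm:split}
Let $\Q$, $\F$ and $\D$ be as in~\ref{pgf:part}. Assume that for all $F\in\F$
and $Y<F$ with $Y\to D^*$ there is a structure $X\notto D^*$ with $Y<X<F$. Then
$(\F,\D)$ is a splitting of~$\Q$.
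\end{thm}

\begin{proof}
If $Y$ is exceptional, then $Y<F$ for some $F\in\F$, and $Y\to D^*$ by
Lemma~\ref{lem:exc}. The structure~$X$ given by the assumption is $\F$-free
because $X<F$, and it maps to no member of~$\D$ because $Y\to X$. So $X$ is
exceptional too, contrary to Lemma~\ref{lem:exc}.
\end{proof}

\subsection*{Connection to finite dualities}

A finite duality $(\F',\D')$ gives rise to the antichain
\begin{equation}
\label{eq:mac}
\F'\cup\{D\in\D':\text{$D$ maps to no member of $\F'$}\}.
\end{equation}
It is maximal, since each $\F'$-free structure maps to a member of~$\D'$ and
hence to a member of~\eqref{eq:mac}.

\begin{thm}[\cite{Fon}]
\label{thm:mac}
If $|I|\le2$, then the finite maximal antichains are precisely the
sets~\eqref{eq:mac}.
\end{thm}

\begin{proof}
Let $\Q$, $\F$ and $\D$ be as in~\ref{pgf:part}, and suppose that $F\in\F$ is
not a forest. Apply Lemma~\ref{lem:layers} with $n$ bounding the sizes of~$D^*$
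and of the members of~$\D$. The structure~$L$ is exceptional. So $L\to D^*$,
and therefore $F\to D^*$.

Thus each component~$C$ of~$F$ maps to a tree~$T$ with at most two edges, of
different kinds. If $C$ has edges of both kinds, then two such edges meet and
form a copy of~$T$. Otherwise $C$ is~$\bot$ or maps onto one of its edges, and
this edge has distinct entries. In all cases the core~$C$ maps to a subtree of
itself, so it is a tree. This contradicts the choice of~$F$.

Hence $(\F,\D(\F))$ is a finite duality. Let $D\in\D(\F)$ map to no member
of~$\F$. Being $\F$-free, $D$ is not high, so $D\to Q$ for some $Q\in\D$. Since
$Q$ is $\F$-free and $D$ is a maximal $\F$-free core, $D=Q$. So the maximal
antichain~\eqref{eq:mac} of this duality is contained in~$\Q$, and equals it.
\end{proof}

Whether this correspondence holds for all types was left open
in~\cite{Fon,FN,EPTT}. It does not. The core~$C$ below is equivalent to
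$T\times D(\{T\})$, one of the cutting points described in~\cite{Fon}.

\begin{exa}
\label{exa:three}
Let $\Delta=(2,2,3)$. Let $T$ be the tree with the edge $(u,x)$ of the first
kind, $(y,v)$ of the second kind and $(x,y,z)$ of the third. Let $C$ have the
same two binary edges and the ternary edges
\[
(x,y',z),\qquad(x',y',z),\qquad(x',y,z).
\]
Then $C$ is not a forest. It is a core, because an endomorphism fixes both
binary edges and hence the unique ternary edges through~$x$ and through~$y$.
Erasing primes gives $C\to T$, while $T\notto C$.

If $h:X\to T$ and $T\notto X$, then $X\to C$. Indeed, change $h(w)=x$ to~$x'$
when $w$ lies in no edge of the first kind, and $h(w)=y$ to~$y'$ when $w$ lies
in no edge of the second kind. An edge still mapped to $(x,y,z)$ would give
$T\to X$.

Let $\A$ consist of the minimal ones among the core trees with at most two
edges that do not map to~$T$. Every $\A$-free structure~$X$ maps to~$T$. For
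each occurrence of a vertex in an edge prescribes its image, and two
conflicting occurrences would yield a two-edge tree that maps to~$X$ but not
to~$T$.

The set $\Q:=\A\cup\{C\}$ is an antichain, because $C\to T$ and $C$ has edges
of three kinds. It is maximal, because an $\A$-free structure~$X$ satisfies
$C\to T\to X$ or $X\to C$. Suppose that $\Q$ has the form~\eqref{eq:mac}. Each
member of~$\D'$ maps to a member of~$\Q$, whereas $T$ does not, since $C<T$. So
some member of~$\F'$ maps to~$T$, and this member can only be~$C$. That
contradicts Theorem~\ref{thm:main}.
\end{exa}

\begin{problem}
For types with three or more relations, describe the finite maximal antichains
that are not of the form~\eqref{eq:mac}.
\end{problem}

\end{document}
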